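\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\title[Optimal exponents for Hermite's approximations]
{Optimal exponents for Hermite's approximations to values of the
exponential function over the adeles}
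\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy has shown that Hermite's approximations to the exponentials of $s$
algebraic numbers fill a natural adelic convex body, up to a power of their
total order $N$. We find the exact exponent of this power at every place and
for every choice of the numbers, for the volume and for all intermediate
exterior powers. In the resulting lower bound for the first minimum, the
exponent is bounded in terms of the relevant places alone, independently of $s$.
\end{abstract}

\maketitle

\section{Introduction}

Hermite's proof of the transcendence of $e$ \cite{He} rests on explicit
simultaneous approximations to exponentials. Given distinct elements
$\alpha_1,\dots,\alpha_s$ of a number field $K$ and an $s$-tuple
$\un=(n_1,\dots,n_s)$ of positive integers with sum $N$, one obtains $s$
linearly independent approximations from the polynomial
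\[
 f(z)=(z-\alpha_1)^{n_1}\cdots(z-\alpha_s)^{n_s}.
\]
Roy \cite{R1} discovered that they are close to optimal once we take into
account every place of $K$ at which one of the series $e^{\alpha_j-\alpha_i}$
converges. He enclosed them in an adelic convex body whose volume exceeds
their determinant by a factor of order at most $N^{2s-2}$ at each Archimedean
place and $N^s$ at finitely many other places. We know of no later improvement
of these estimates.

It is natural to ask whether the powers of $N$ can be removed. We show that in
general they cannot, and we compute the best exponent in each case. Here are
two consequences, in which $\lambda_j(\cK,\Lambda)$ is the $j$-th minimum of a
convex body $\cK$ with respect to a lattice $\Lambda$. For the first one, put
\begin{equation}\label{eq:t}
 t_i=(n_i-1)!\prod_{k\ne i}(\alpha_i-\alpha_k)^{n_k}\qquad(1\le i\le s).
\end{equation}

\begin{proposition}\label{prop:Q}
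Let $s\ge3$ and let $\alpha_1,\dots,\alpha_s$ be rational numbers whose
differences are reciprocals of integers. Let
$\Lambda_\un=t_1\bZ\times\dots\times t_s\bZ$, and let $\cK_\un$ be the set of
$x\in\bR^s$ such that, for all $i,j$,
\[
 |x_i|\le (N-1)!,\qquad
 |x_ie^{-\alpha_i}-x_je^{-\alpha_j}|\le\max_\ell
 \Big|\int_{\alpha_i}^{\alpha_j}\frac{f(z)e^{-z}}{z-\alpha_\ell}\,dz\Big|.
\]
There is a constant $C$, independent of $\un$, such that
\[
 C^{-1}N^{-1/2}\le\lambda_1(\cK_\un,\Lambda_\un)\le\lambda_s(\cK_\un,\Lambda_\un)\le C,
\]
and such that $\lambda_1(\cK_\un,\Lambda_\un)\le CN^{-1/2}$ for infinitely many $\un$.
\end{proposition}

For instance we may take $\alpha_i=i/(s-1)!$. The estimates of \cite{R1} lead
to an exponent at least $2s-2$ in place of $1/2$.

\begin{proposition}\label{prop:e3}
For $n\ge1$, let $\Lambda_n$ be the lattice of points $(x,y)\in\bZ^2$ with
$|xe^3-y|_3\le3^{-n}$, and let $\cK_n\subset\bR^2$ be defined by
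\[
 |x|\le\frac{(2n)!}{n!\,3^{n/2}},\qquad
 |xe^3-y|\le\frac{\sqrt n\,(3/2)^{2n}}{n!\,3^{n/2}}.
\]
Then $C^{-1}n^{-1/2}\le\lambda_1(\cK_n,\Lambda_n)\le\lambda_2(\cK_n,\Lambda_n)\le Cn^{1/2}$
for an absolute constant $C$.
\end{proposition}

For the same body without the factor $\sqrt n$, the bounds $n^{-2}$ and $n^2$
of \cite[Proposition 1.2]{R1} thus become $n^{-1/2}$ and $n$. The
logarithmic refinements of Baker's inequality suggested in \cite[\S1]{R1} are
a different problem, which we do not settle.

Throughout, $\bN_+$ is the set of positive integers. The constants $C$, and
those implied by $\ll$, $\asymp$ and $O(\cdot)$, are independent of $\un$.

\section{Statement of the main result}

\subsection{Adelic convex bodies}
Let $d=[K:\bQ]$. For a place $v$ of $K$, let $|\ |_v$ be the absolute value
extending the usual or $p$-adic one on $\bQ$, let $K_v$ be the completion and
$d_v$ the local degree. If $v\mid p$, we write $\cO_v$ for the ring of integers
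of $K_v$ and put $\delta=p^{-1/(p-1)}$. We denote by $\vol_v$ the Lebesgue
measure on $K_v^s$ if $v\mid\infty$, and the Haar measure with
$\vol_v(\cO_v^s)=1$ otherwise. The $j$-th minimum $\lambda_j(\cC)$ of an adelic
convex body $\cC=\prod_v\cC_v$ is the least $\lambda$ such that
$\prod_{v\mid\infty}\lambda\cC_v\prod_{v\nmid\infty}\cC_v$ contains $j$
linearly independent points of $K^s$.

\subsection{Hermite's approximations}
Let $s\ge2$ and $A=\{\alpha_1,\dots,\alpha_s\}$. For a polynomial $g$, put
$P_g=\sum_{k\ge0}g^{(k)}$ and $a(g)=(P_g(\alpha_1),\dots,P_g(\alpha_s))$.
The approximations attached to $\un\in\bN_+^s$ are the points
\[
 a_\ell=a\big(f/(z-\alpha_\ell)\big)\in K^s\qquad(1\le\ell\le s).
\]
By a theorem of Mahler \cite{Ma32} (see \cite[Theorem 2.2]{R1}), their
determinant is $\Delta_\un=t_1\cdots t_s$, with $t_i$ as in \eqref{eq:t}.
We denote by $c(x)=(c_1(x),\dots,c_s(x))$ the coordinates of a point $x$ in the
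basis $(a_1,\dots,a_s)$.

The \emph{admissible forms} at a place $v$ are $x_1,\dots,x_s$ and the forms
\[
 L_{ij}(x)=x_ie^{\alpha_j-\alpha_i}-x_j\qquad(i\ne j)
\]
for which the exponential series converges in $K_v$. When $v\mid p$, this means
that $|\alpha_i-\alpha_j|_v<\delta$. We write $L[g]$ for $L(a(g))$. Since
$(P_ge^{-z})'=-ge^{-z}$, we have
$L_{ij}[g]=\int_{\alpha_i}^{\alpha_j}g(z)e^{\alpha_j-z}dz$. We set
\[
 b(L)=\max_\ell|L(a_\ell)|_v,\qquad
 \cC_{\un,v}=\{x\in K_v^s\,;\,|L(x)|_v\le b(L)\text{ for all admissible }L\}.
\]
Thus $\cC_\un=\prod_v\cC_{\un,v}$ is the smallest body which is defined by
bounds on admissible forms and contains $a_1,\dots,a_s$.

When $v\mid p$, we attach to each admissible form $L$ a closed disk
$D_L\subset\bC_p$. It has center $\alpha_i$, and its radius is $\delta$ if
$L=x_i$ and $|\alpha_i-\alpha_j|_v$ if $L=L_{ij}$. We write $|g|_D$ for the
supremum of $|g|$ on a disk $D$.

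Let $E$ consist of the Archimedean places and of those where some difference
$\alpha_i-\alpha_j$ with $i\neq j$ is not a unit. Roy's body $\cR_\un$ is defined as follows.
At $v\mid\infty$, it differs from $\cC_\un$ only in that $b(x_i)$ is replaced
by a constant times $(N-1)!$. At $v\in E$ with $v\mid p$, it is given by
$|L(x)|_v\le p^3N|f|_{D_L}$ for all admissible $L$. At $v\notin E$, it is given
by $|x_i|_v\le|(n_i-1)!|_v$ for all $i$.

\begin{theorem}[Roy {\cite[Theorem 2.3 and Corollary 2.4]{R1}}]\label{thm:Roy}
The body $\cR_\un$ contains $a_1,\dots,a_s$. The ratio
$\vol_v(\cR_{\un,v})^{1/d_v}/|\Delta_\un|_v$ is $O(N^{2s-2})$ if $v\mid\infty$,
is $O(N^s)$ if $v\in E$ is ultrametric, and is $1$ if $v\notin E$. Moreover
$\lambda_1(\cR_\un)\gg N^{-g}$ with $g=s-2+s\sum_{v\in E}d_v/d$.
\end{theorem}

In particular $\cC_\un\subseteq\cR_\un$, and for $v\notin E$ both components
are equal to $\sum_\ell\cO_va_\ell$. We will see that they agree up to bounded
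factors at the Archimedean places.

\subsection{Statement of the main result}
For $1\le j\le s$, let $M_{j,v}(\un)$ be the largest absolute value at $v$ of a
$j\times j$ minor of a matrix whose rows are $c(x^{(1)}),\dots,c(x^{(j)})$ with
$x^{(1)},\dots,x^{(j)}\in\cC_{\un,v}$. Thus $M_{1,v}$ measures how far
$\cC_{\un,v}$ extends beyond the body spanned by $a_1,\dots,a_s$, while
\[
 M_{s,v}(\un)\asymp\vol_v(\cC_{\un,v})^{1/d_v}/|\Delta_\un|_v.
\]
We have $M_{j,v}\ge1$, with equality if $v\notin E$. We define exponents
$\kappa_{j,v}$ in terms of the position of $A$ in $K_v$.

\begin{itemize}
\item[(i)] Suppose that $v\mid\infty$, and view $K_v$ inside $\bC$. Let $\Sigma$
be the simplex of points $\nu\in[0,1]^s$ with sum $1$. For $\nu\in\Sigma$, put
\[
 q_\nu(z)=\sum_{k=1}^s\nu_k\prod_{i\ne k}(z-\alpha_i).
\]
For a root $\zeta$ of $q_\nu$ of multiplicity $m_\zeta$, put $\mu_\zeta=m_\zeta$
if $\zeta\in A$ and $\mu_\zeta=m_\zeta+1$ otherwise. Arrange the $s-1$ numbers
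\[
 k/\mu_\zeta\qquad(q_\nu(\zeta)=0,\ 0\le k<m_\zeta)
\]
as $\theta_1(\nu)\ge\dots\ge\theta_{s-1}(\nu)$, and put $\theta_s(\nu)=0$. We set
\[
 \kappa_{j,v}=\max_{\nu\in\Sigma}\big(\theta_1(\nu)+\dots+\theta_j(\nu)\big).
\]
\item[(ii)] Suppose that $v\mid p$. Let $\cD$ be the set of the disks $D_L$,
and let $s_v$ be the number of its minimal elements under inclusion. We set
\[
 \kappa_{j,v}=\min\{j,\ s-s_v\}.
\]
\end{itemize}

\begin{theorem}\label{thm:main}
Let $v$ be a place of $K$ and let $1\le j\le s$. Then
\[
 M_{j,v}(\un)\ll N^{\kappa_{j,v}}\ \text{ for all }\un\in\bN_+^s,\qquad
 M_{j,v}(\un)\gg N^{\kappa_{j,v}}\ \text{ for infinitely many }\un.
\]
In particular
$\vol_v(\cC_{\un,v})^{1/d_v}\ll N^{\kappa_{s,v}}|\Delta_\un|_v$, and no smaller
exponent is possible for bodies which are defined by admissible forms and contain
$a_1,\dots,a_s$.
\end{theorem}

At an ultrametric place we have $\kappa_{1,v}\le1$ and $\kappa_{s,v}\le s-1$,
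and these exponents vanish exactly when $|\alpha_i-\alpha_j|_v>\delta$ for all
$i\ne j$. At an Archimedean place they vanish exactly when $s=2$, by the next
result.

\begin{proposition}\label{prop:values}
Let $v\mid\infty$.
\begin{itemize}
\item[(i)] We have $\theta_k(\nu)\le1-k/(s-1)$ for $1\le k<s$. Hence
\[
 \kappa_{1,v}\le\frac{s-2}{s-1},\qquad \kappa_{s,v}\le\frac{s-2}{2}.
\]
If $A$ is the set of roots of $z(z^{s-1}-a)$ with $a\ne0$, all these inequalities are
equalities for a suitable $\nu$.
\item[(ii)] If $A$ lies on a line, then
$\kappa_{j,v}=\frac12\min\{j,\lfloor(s-1)/2\rfloor\}$.
\item[(iii)] If $s\ge3$, then $\kappa_{1,v}\ge1/3$.
\end{itemize}
\end{proposition}

\begin{cor}\label{cor:main}
We have $\lambda_s(\cC_\un)\le1$ and, for $1\le j\le s$,
\[
 \lambda_1(\cC_\un)\cdots\lambda_j(\cC_\un)\gg N^{-\kappa_j}
 \quad\text{where}\quad \kappa_j=\sum_{v\in E}\frac{d_v}{d}\kappa_{j,v}.
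\]
For Roy's larger bodies, we have
\[
 \lambda_1(\cR_\un)\gg N^{-g'}\quad\text{where}\quad
 g'=\sum_{v\in E}\frac{d_v}{d}-\frac1{s-1}.
\]
\end{cor}

\begin{proof}
The first assertion holds because $a_1,\dots,a_s\in\cC_\un$. Choose linearly
independent points $x^{(1)},\dots,x^{(j)}$ of $K^s$ realizing the first $j$
minima. The product formula, applied to a non-zero $j\times j$ minor of their
coordinates, gives
$1\le\lambda_1\cdots\lambda_j\prod_{v\in E}M_{j,v}^{d_v/d}$. The same argument
with $j=1$ applies to $\cR_\un$. Indeed, on $\cR_{\un,v}$ we have
$|c_\ell(x)|_v\ll N^{1-1/(s-1)}$ if $v\mid\infty$, by the theorem and
Lemma~\ref{lem:size}, and $|c_\ell(x)|_v\le p^3N$ if $v\in E$ divides $p$, by
Lemma~\ref{lem:box}.
\end{proof}

Note that $g'<g/s$. In Section~\ref{sec:special} we give, for each $s$, an
example in which all the exponents $\kappa_j$ are attained. We do not claim
that they are attained for every $A$, because the extremal $\un$ may differ
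from one place to another.

Instead of comparing volumes as in \cite{R1}, we estimate the coordinates
$c_\ell(x)$ directly. They are sums of residues, by the duality between the two
types of Hermite--Pad\'e approximations \cite{Ma68}, which we recall in
Section~\ref{sec:inv}. Sections~\ref{sec:ultra} and~\ref{sec:ultraopt} treat the
ultrametric places, starting from a variant of the forest of
\cite[\S\S9--10]{R1}. At an Archimedean place, we follow Roy's idea of joining
the roots of $f$ by paths of steepest descent \cite[\S\S5--6]{R1}, \cite{R2}.
We pair each of these with the path of steepest ascent through the same critical
point, and we estimate both integrals uniformly as critical points merge
(Sections~\ref{sec:paths} and~\ref{sec:arch}). The lower bound, in
Section~\ref{sec:archopt}, comes from Laplace's method. The numbers
$k/\mu_\zeta$ are the usual exponents of that method at a degenerate critical
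point (see \cite{AGV}).

\section{An inversion formula}\label{sec:inv}

The following identity holds over any field of characteristic zero, and also
for $s=1$.

\begin{lemma}\label{lem:inv}
For each point $x$ and each $\ell$, we have
\[
 c_\ell(x)=n_\ell\sum_{i=1}^sx_i\Res_{z=\alpha_i}
 \frac{e^{z-\alpha_i}}{f(z)(z-\alpha_\ell)}.
\]
\end{lemma}

\begin{proof}
By linearity, we may take $x=a_k$. Let $g=f/(z-\alpha_k)$. As power series in
$z-\alpha_i$, we have
\[
 x_ie^{z-\alpha_i}-P_g(z)=\int_{\alpha_i}^zg(t)e^{z-t}dt
 =\delta_{ik}\frac{f(z)}{n_k}+O\big((z-\alpha_i)^{n_i+1}\big).
\]
Divide by $f(z)(z-\alpha_\ell)$ and add the residues at the points $\alpha_i$.
The right side gives $\delta_{k\ell}/n_k$. The residues of
$P_g/(f(z)(z-\alpha_\ell))$ add up to $0$, since this rational function has
degree at most $-2$.
\end{proof}

Put $F=f/\prod_k(z-\alpha_k)$. For a fixed polynomial $h$ of degree less than
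$s$, Lagrange interpolation shows that $Fh$ is a linear combination of the
$f/(z-\alpha_\ell)$ with coefficients independent of $\un$. So
\begin{equation}\label{eq:span}
 c(a(Fh))\text{ is independent of }\un,\quad\text{and}\quad |L[Fh]|_v\ll b(L).
\end{equation}

\begin{lemma}\label{lem:size}
Let $v\mid\infty$ and $\xi=(e^{\alpha_1},\dots,e^{\alpha_s})$. Then
$|c_\ell(\xi)|\ll1/(N-1)!$ and $b(x_i)\asymp(N-1)!$. Moreover
$|x_i[Fh]|\ll(\deg Fh)!$ for each fixed non-zero polynomial $h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inv}, $c_\ell(\xi)/n_\ell$ is a divided difference of $e^z$ at
$N+1$ points of $A$, counted with repetitions. By the Hermite--Genocchi formula
it is $O(1/N!)$. Since $\xi=\sum_\ell c_\ell(\xi)a_\ell$, this gives
$b(x_i)\gg(N-1)!$. The upper bounds follow from
$P_g(\alpha_i)=\int_0^\infty g(\alpha_i+t)e^{-t}dt$ and
$\int_0^\infty(t+R)^ke^{-t}dt\le e^Rk!$ for $R\ge0$.
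\end{proof}

\section{Ultrametric estimates}\label{sec:ultra}

In this section and the next, $v\mid p$ is fixed, $K_v\subset\bC_p$, and we
drop the index $v$ from absolute values. Put
\[
 w(m)=|m!|\,\delta^{-m}=p^{S(m)/(p-1)},
\]
where $S(m)$ is the sum of the digits of $m$ in base $p$. Then
$1\le w(m)\le p(m+1)$ and $w(m+m')\le w(m)w(m')$.

\begin{lemma}\label{lem:forms}
Let $L$ be admissible and let $D=D_L$. For each non-zero polynomial $g$, we have
$|L[g]|\le p(1+\deg g)|g|_D$. Moreover
\[
 b(L)\ll|f|_D\min\Big\{N,\ \prod_{\alpha_k\in D}w(n_k-1)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $L$ be $x_i$ or $L_{ij}$, and let $\rho$ be the radius of $D$. For a series
$G=\sum G_m(z-\alpha_i)^m$, put $\|G\|=\sup_mw(m)|G_m|\rho^m$. This norm is
submultiplicative. We claim that $|L[g]|\le\|g\|$.

If $L=x_i$, this follows from $L[g]=\sum m!\,g_m$. If $L=L_{ij}$, put
$G=ge^{\alpha_i-z}$. Since $\|e^{\alpha_i-z}\|=1$ and $1/|m+1|\le w(m)/\delta$,
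we get
\begin{equation}\label{eq:int}
 |L[g]|=\Big|\sum_{m\ge0}G_m\frac{(\alpha_j-\alpha_i)^{m+1}}{m+1}\Big|
 \le\frac\rho\delta\|G\|\le\|g\|.
\end{equation}
The claim gives the first assertion, and hence $b(L)\ll N|f|_D$.

If $\alpha_k\in D$, then $\|(z-\alpha_k)^n\|\le w(n)\rho^n$, because
$w(m)|\binom nm|=w(n)/w(n-m)$. If $\alpha_k\notin D$, then
$\|(z-\alpha_k)^n\|\ll|\alpha_i-\alpha_k|^n$, because
$w(m)(\rho/|\alpha_i-\alpha_k|)^m$ is bounded. Multiplying these estimates and
using $w(n_k)\le w(1)w(n_k-1)$, we obtain the other bound for $b(L)$.
\end{proof}

For $j=1,\dots,s$, let $\rho_j$ be the minimum of $\delta$ and of the distances
$|\alpha_i-\alpha_j|$ with $i<j$. Put $L_j=x_j$ if $\rho_j=\delta$. Otherwise
put $L_j=-L_{ij}$, where $i$ is the least index with
$|\alpha_i-\alpha_j|=\rho_j$. The matrix of $L_1,\dots,L_s$ is unitriangular.
Let $U_j$ and $D_j$ be the open and closed disks with center $\alpha_j$ and
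radius $\rho_j$. Then $j$ is the least index of a point of $A$ in $U_j$.

Every $D\in\cD$ is one of the $D_j$. If its radius is $\delta$, take for $j$
the least index of a point in $D$. If its radius is $\rho<\delta$, take the
least index of a point at distance $\rho$ from that first point.

For $t>0$, let $\cB(t)$ be the set of $x\in K_v^s$ with $|L(x)|\le t|f|_{D_L}$
for all admissible $L$.

\begin{lemma}\label{lem:box}
\begin{itemize}
\item[(i)] $\cB(t)$ is defined by the $s$ inequalities $|L_j(x)|\le t|f|_{D_j}$.
\item[(ii)] For $x\in\cB(t)$, we have $|c_\ell(x)|\le t|n_\ell|$ for each $\ell$.
\item[(iii)] $|\Delta_\un|=\delta^{-s}\prod_kw(n_k-1)\prod_j|f|_{D_j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi_j$ be the point whose $k$-th coordinate is $e^{\alpha_k-\alpha_j}$ if
$\alpha_k\in U_j$ and $0$ otherwise. We claim that $L_k(\xi_j)=\delta_{jk}$.
This is clear for $k=j$. If $k\ne j$ and $\alpha_k\in U_j$, then
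$\rho_k<\rho_j$, so both points occurring in $L_k$ lie in $U_j$ and
$L_k(\xi_j)=0$. If $\alpha_k\notin U_j$ and $L_k(\xi_j)\ne0$, then
$L_k=-L_{ik}$ with $\alpha_i\in U_j$. So $j\le i$ and $\rho_j\le\rho_k<\delta$.
There is then an index $i'<j$ with $|\alpha_{i'}-\alpha_j|=\rho_j$. It satisfies
$|\alpha_{i'}-\alpha_k|\le\rho_k$, against the choice of $i$. Thus
$x=\sum_jL_j(x)\xi_j$ for all $x$.

If $L$ is admissible and $L(\xi_j)\ne0$, then $|L(\xi_j)|=1$ and
$D_j\subseteq D_L$. This proves (i).

By Lemma~\ref{lem:inv}, $c_\ell(\xi_j)/n_\ell$ is the sum of the residues in
$U_j$ of $e^{z-\alpha_j}/(f(z)(z-\alpha_\ell))$. This is the coefficient of
$(z-\alpha_j)^{-1}$ in the Laurent expansion on $|z-\alpha_j|=r$, for $r<\rho_j$
close to $\rho_j$. On this circle the exponential has absolute value $1$ and
$|z-\alpha_\ell|\ge r$. Cauchy's inequality, with $r\to\rho_j$, gives
$|c_\ell(\xi_j)|\le|n_\ell|/|f|_{D_j}$. This proves (ii).

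Finally fix $k$. The number of $j$ with
$\max\{\rho_j,|\alpha_j-\alpha_k|\}\le r$ is the number of points of $A$ within
distance $r$ of $\alpha_k$ if $r\ge\delta$, and is one less if $r<\delta$. So
these $s$ maxima are, up to order, $\delta$ and the $|\alpha_j-\alpha_k|$ with
$j\ne k$. Hence
$\prod_j|f|_{D_j}=\delta^N\prod_k\prod_{j\ne k}|\alpha_j-\alpha_k|^{n_k}$, as in
\cite[\S10]{R1}, and (iii) follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main} for $v\mid p$]
By Lemma~\ref{lem:forms}, we have $\cC_{\un,v}\subseteq\cB(CN)$, so
$M_{1,v}\ll N$. Also $M_{s,v}\le\prod_jb(L_j)/|\Delta_\un|$. The $s_v$ minimal
disks of $\cD$ are pairwise disjoint. For each of them, choose one $j$ such that
$D_j$ is that disk, and bound $b(L_j)$ by the product in Lemma~\ref{lem:forms}.
For the other $j$, use $b(L_j)\ll N|f|_{D_j}$. Lemma~\ref{lem:box}(iii) then
gives $M_{s,v}\ll N^{s-s_v}$. Since $c(\cC_{\un,v})\supseteq\cO_v^s$, the theory
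of elementary divisors gives $M_{j,v}\le\min\{M_{1,v}^j,M_{s,v}\}$.
\end{proof}

\section{Optimality at ultrametric places}\label{sec:ultraopt}

Let $D\in\cD$ have radius $\rho$. We call \emph{children} of $D$ the classes of
$A\cap D$ for the relation $|\alpha-\alpha'|<\rho$. Choose a set $H\subseteq A$
with exactly one point in each minimal disk of $\cD$. Every disk of $\cD$ meets
$H$. So does every child with at least two points, since it contains the points
of $A$ in a smaller disk of $\cD$.

Each point of $A$ is a one-point child of exactly one disk of $\cD$, the
smallest one containing it. So, treating the disks by increasing radius, we can
choose $u_1,\dots,u_s\in\bN_+$ such that $\sum_{\alpha_k\in D}u_k$ is a power of
$p$ whenever $D$ has a one-point child. For a large power $T$ of $p$, we put
\[
 n_k=u_kT\ \text{ if }\alpha_k\in H,\qquad n_k=u_kT+1\ \text{ otherwise.}
\]

\begin{lemma}\label{lem:full}
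For these $\un$, we have $b(L)\gg N|f|_{D_L}$ for every admissible $L$.
\end{lemma}

\begin{proof}
Let $L$ be $x_i$ or $L_{ij}$, let $D=D_L$ have radius $\rho$, and put
$\Phi=\prod_k(z-\alpha_k)^{u_kT}$. Then $N\asymp T$ and
$|\Phi|_D\asymp|f|_D$. For $\alpha\in H$, the polynomial $\Phi/(z-\alpha)$ is
$F$ times a fixed polynomial of degree less than $s$. By \eqref{eq:span}, it
suffices to find $\alpha\in H$ with $|L[\Phi/(z-\alpha)]|\gg T|\Phi|_D$.

Choose a representative in each child of $D$, taking it in $H$ whenever
possible. Let $\Psi$ be obtained from $\Phi$ by deleting the roots outside $D$
and moving every other root to its representative. If $T$ divides $n$ and
$0<\varepsilon<1$ is fixed, then
$|\binom nm|\varepsilon^m\le|n|\,m\varepsilon^m\ll1/T$ for all $m\ge1$. So, in
the norm $|\ |_D$ and up to a relative error $O(1/T)$, a factor
$(z-\alpha_k)^{u_kT}$ is constant if $\alpha_k\notin D$, and is unchanged by
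moving $\alpha_k$ inside its child if $\alpha_k\in D$. Hence there is a scalar
$\lambda$ with $|\lambda\Psi|_D=|\Phi|_D$ such that, for each representative
$\alpha$,
\[
 \big|(\Phi-\lambda\Psi)/(z-\alpha)\big|_D\ll|\Phi|_D/T.
\]
By Lemma~\ref{lem:forms}, the value of $L$ on this difference is $O(|\Phi|_D)$.
So it suffices to find a representative $\alpha\in H$ for which
$g=\Psi/(z-\alpha)$ satisfies $|L[g]|\gg T|\Psi|_D$.

\smallskip
\emph{Case 1: $D$ has a one-point child.} Take any representative $\alpha\in H$.
The degree $W$ of $\Psi$ is a power of $p$, and $|\Psi|_D=\rho^W$. The
coefficients of $g$ at $\alpha_i$ satisfy $g_{W-1}=1$ and
$|g_m|\le\rho^{W-1-m}$.

If $L=x_i$, then $|m!\,g_m|\le w(m)\delta^{W-1}$. Since $w(m)<w(W-1)=W$ for
$m<W-1$, we get $|L[g]|=W\delta^{W-1}$.

If $L=L_{ij}$, the coefficients of $G=ge^{\alpha_i-z}$ satisfy $|G_{W-1}|=1$ and
\[
 |G_m|\rho^m\le\rho^{W-1}\min\{1,(\rho/\delta)^{m+1-W}\}.
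\]
In the sum in \eqref{eq:int}, the term with $m+1=W$ has absolute value
$W\rho^W$. The other terms with $m+1<2W$ are smaller because $1/|m+1|<W$. Those
with $m+1\ge2W$ are smaller, for large $T$, because
$(m+1)(\rho/\delta)^{m+1-W}<W$. So $|L[g]|=W\rho^W$.

\smallskip
\emph{Case 2: $D$ has no one-point child.} Then all representatives lie in $H$.
Let $L'$ be obtained from $L$ by replacing its points with their
representatives. We apply Lemma~\ref{lem:box}(ii) to the set of representatives,
with $\Psi$ in place of $f$. All multiplicities are divisible by $T$, and the
vectors of the canonical basis lie in $\cB(1/|\Psi|_D)$. So their coordinates in
the corresponding Hermite basis have absolute value at most $1/(T|\Psi|_D)$. On
one of these vectors $|L'|$ equals $1$. Hence $|L'[g]|\ge T|\Psi|_D$ for some
choice of $\alpha$.

Finally, up to unit coefficients, $L$ is the sum of $L'$ and of at most two
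forms $L''$, each joining a representative to another point of its child. The
disk of $L''$ has radius $\rho''<\rho$ and contains a root of $g$ of order at
least $T-1$. Lemma~\ref{lem:forms} gives
$|L''[g]|\ll T(\rho''/\rho)^T|\Psi|_D$, which is negligible.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main} for $v\mid p$]
For these $\un$, the module $\cC_{\un,v}$ contains $\cB(N/C)$. We have
$w(n_k-1)\ll N$ if $\alpha_k\in H$, and $w(n_k-1)=w(u_k)$ otherwise. So
Lemma~\ref{lem:box}(i) and (iii) give $M_{s,v}\gg N^{s-s_v}$. On the other hand,
by Lemma~\ref{lem:box}(ii), the points of $\cC_{\un,v}$ satisfy $|c_k(x)|\ll1$
if $\alpha_k\in H$ and $|c_k(x)|\ll N$ otherwise. Comparing volumes, we see that
$c(\cC_{\un,v})$ has bounded index in the box given by these bounds. Hence
$M_{j,v}\asymp N^{\min\{j,s-s_v\}}$ for all $j$.
\end{proof}

\section{Paths of steepest ascent and descent}\label{sec:paths}

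In this section $\alpha_1,\dots,\alpha_s$ are distinct complex numbers, and all
constants are locally uniform in $(\alpha_1,\dots,\alpha_s)$. Let $B$ be the set
of roots of $q=Nq_{\un/N}$, so that $f'/f=q/\prod_k(z-\alpha_k)$. It is disjoint
from $A$ and lies in the convex hull of $A$. We assume that
\begin{equation}\label{eq:generic}
 |B|=s-1,\quad\text{and the numbers $f(\beta)$, $\beta\in B$, have distinct arguments.}
\end{equation}
For fixed $\un$, this holds on a dense set of $s$-tuples. Indeed, the
discriminant of $q$ is a polynomial in the $\alpha_k$, which does not vanish
when they are real and distinct. Where it does not vanish, each ratio
$f(\beta)/f(\beta')$ with $\beta\neq\beta'$ is locally a holomorphic function of
$\alpha_1$, with non-zero logarithmic derivative
$n_1/(\beta'-\alpha_1)-n_1/(\beta-\alpha_1)$. So it is an open map.

Let $R$ be the diameter of $A$, and let $\bD$ be the closed disk with center
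$\alpha_1$ and radius $3R$. For each $\beta\in B$, the equation
$f(z(t))=e^tf(\beta)$ with $z(0)=\beta$ defines two \emph{ascending arcs}
($t\ge0$) and two \emph{descending arcs} ($t\le0$). By \eqref{eq:generic} they
meet no other point of $B$. They satisfy $z'=f/f'$ for $t\ne0$. On $\partial\bD$
this vector field points outwards, because
$\operatorname{Re}((z-\alpha_1)f'/f)>0$ there. So the descending arcs stay in
$\bD$ and tend to points of $A$. The ascending arcs, stopped at $\partial\bD$,
form a crosscut $\Gamma_\beta$ of $\bD$.

\begin{lemma}\label{lem:basins}
The crosscuts $\Gamma_\beta$ divide $\bD$ into $s$ domains, each containing
exactly one point of $A$. The descending arcs from $\beta$ tend to the points of
$A$ in the two domains adjacent to $\Gamma_\beta$.
\end{lemma}

\begin{proof}
The $s-1$ crosscuts are disjoint by \eqref{eq:generic}, so there are $s$
domains. Start from a point on none of them and follow $z'=f/f'$ backwards. The
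trajectory stays in $\bD$. It cannot reach a point of $\Gamma_\beta$, not even
$\beta$, since the starting point would then lie on $\Gamma_\beta$. So it tends
to a point of $A$ in the same domain. Thus each domain meets $A$, necessarily in
one point. The descending arcs leave $\beta$ on opposite sides of
$\Gamma_\beta$, and the last assertion follows.
\end{proof}

For $z\in\bD\setminus A$, let $d_A$ and $d_B$ be the distances from $z$ to $A$
and to $B$. We have $|f'/f|\asymp|q|/d_A$. Define positive functions $\rho$ and
$Q$ of $z$ by
\begin{equation}\label{eq:Q}
 Q=N\prod_{\beta\in B}(|z-\beta|+\rho),\qquad \rho\,Q=d_A.
\end{equation}
They are uniquely determined by monotonicity, and locally Lipschitz by the
implicit function theorem. If $\rho\le d_A$, then $Q\ge1$. If
$\rho\ge d_A=|z-\alpha_i|$, then $Q\ge|q(\alpha_i)|\gg n_i$. So in all cases
\[
 Q\gg1\quad\text{and}\quad\rho\ll d_A\ll1.
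\]

\begin{lemma}\label{lem:arc}
Along each ascending or descending arc from $\beta$ in $\bD$, we have, for either
choice of sign,
\[
 \int e^{-|t|}\,Q(z(t))^{\pm1}\,\frac{|z'(t)|}{\rho(z(t))}\,dt\ll Q(\beta)^{\pm1}.
\]
\end{lemma}

\begin{proof}
Put $u=|z'|/\rho$. Then
\begin{equation}\label{eq:u}
 u\asymp Q/|q|\le(1+\rho/d_B)^{s-1}.
\end{equation}
Differentiating \eqref{eq:Q} with respect to $t$, we find, almost everywhere,
\[
 \Big(1+\sum_{\beta'\in B}\frac{\rho}{|z-\beta'|+\rho}\Big)\frac{Q'}{Q}
 =\sum_{\beta'\in B}\frac{|z-\beta'|'+d_A'/Q}{|z-\beta'|+\rho},
 \quad\text{so}\quad
 \frac{|Q'|}{Q}\ll\frac{u\rho}{d_B+\rho}.
\]
Let $\eta(t)$ be the distance from $t$ to the set of the $s-1$ numbers
$\log|f(\beta')/f(\beta)|$ with $\beta'\in B$, and put
$k(t)=\min\{\eta^{-1+1/s},\eta^{-1}\}$.

If $d_B>d_A/2$, then $\rho\ll d_B$. So $u\ll1$ and $|Q'|/Q\ll\rho/d_A=1/Q$.

Suppose that $d_B\le d_A/2$. We use a mean value estimate in the spirit of Smale
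\cite{Sm}. On the segment from $z$ to the nearest point of $B$, the distance to
each point of $B$ is at most twice its value at $z$, and the distance to each
point of $A$ is at least half of its value at $z$. So $|f'/f|\ll1/|z'(t)|$ on
this segment. Integrating gives $\eta\ll d_B/|z'|$, that is,
\[
 u\rho/d_B\ll1/\eta.
\]
By \eqref{eq:u}, either $u\ll1$ or $u^{1/(s-1)}\ll\rho/d_B$. Hence
$u\ll1+\eta^{-1+1/s}$, and $|Q'|/Q\ll\min\{u,1/\eta\}\ll k$.

In both cases $u\ll1+\eta^{-1+1/s}$ and $|Q'|\ll kQ+1$. The integral of $k$ over
an interval of length $l$ is $O(\log(2+l))$. Since $Q\gg1$, Gronwall's
inequality, applied in both directions, gives
$(Q(z(t))/Q(\beta))^{\pm1}\ll(2+|t|)^C$. The lemma follows, because
$e^{-|t|}(2+|t|)^C(1+\eta^{-1+1/s})$ has bounded integral over $\bR$.
\end{proof}

The next lemma selects a well distributed part of a cluster of critical points.

\begin{lemma}\label{lem:select}
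Let $B_0$ be a non-empty subset of $B$ with $m$ elements, let
$\epsilon\in\{0,1\}$ and $0\le\theta<1$. There is a set $J\subseteq B_0$, whose
cardinality is the number of integers $k$ with $\theta(m+\epsilon)<k<m$, such
that on $\bD\setminus A$
\[
 \rho^{1+\epsilon}\prod_{\beta\in J}(|z-\beta|+\rho)
 \ll\Big(\rho^\epsilon\prod_{\beta\in B_0}(|z-\beta|+\rho)\Big)^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Put $\tau=1-\theta$. Let $\phi(l)$ be the least non-negative integer which is at
least $\tau(l+\epsilon)-1-\epsilon$. The required cardinality is $\phi(m)$. The
function $\phi$ is non-decreasing with $\phi(l)\le l$. It is also superadditive,
because if $\phi(l)$ and $\phi(l')$ are both positive, then
\[
 \phi(l)+\phi(l')<\tau(l+l'+2\epsilon)-2\epsilon
 \le\tau(l+l'+\epsilon)-\epsilon\le\phi(l+l')+1.
\]

For $r\ge0$, join two points of $B_0$ when their distance is at most $2r$. The
connected components $X$ of these graphs, for all $r$, are pairwise nested or
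disjoint. By induction and superadditivity, we may choose subsets
$J_X\subseteq X$ with $|J_X|=\phi(|X|)$ which increase with $X$. Take
$J=J_{B_0}$. If $l\ge1$ points of $B_0$ lie within distance $r$ of $z$, they
belong to one component, of diameter at most $2mr$. So at least $\phi(l)$ points
of $J$ lie within distance $(2m+1)r$ of $z$.

Let $r_1\le\dots\le r_m$ be the numbers $|z-\beta|+\rho$ with $\beta\in B_0$,
and put $r_0=\rho$. The above shows that the product over $J$ is
$O(\prod_{l=1}^mr_l^{\phi(l)-\phi(l-1)})$. So the quotient of the two sides of
the desired inequality is at most a constant times
\[
 r_m^{S_m}\prod_{l=0}^{m-1}(r_l/r_{l+1})^{S_l},
 \quad\text{where}\quad S_l=\phi(l)+1+\epsilon-\tau(l+\epsilon)\ge0.
\]
This is bounded.
\end{proof}

\section{Archimedean estimates}\label{sec:arch}

Fix $v\mid\infty$. Let $\cC$ be the subset of $\bC^s$ defined by the same
inequalities as $\cC_{\un,v}$. If $K_v=\bR$, then
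$\cC_{\un,v}\subseteq\cC\subseteq\cC_{\un,v}+\sqrt{-1}\,\cC_{\un,v}$, so using
$\cC$ changes $M_{j,v}$ by a bounded factor only. Put
\[
 \sigma_j=\min_V\ \max_{\gamma\in V,\ \|\gamma\|=1}\ \max_{x\in\cC}
 \Big|\sum_\ell\gamma_\ell c_\ell(x)\Big|,
\]
where $V$ runs through the subspaces of $\bC^s$ of codimension $j-1$ and
$\|\ \|$ is the Euclidean norm. By John's theorem and the minimax principle, the
$\sigma_j$ are comparable to the semi-axes of an ellipsoid which approximates
$c(\cC)$ within a bounded factor. Hence $M_{j,v}\asymp\sigma_1\cdots\sigma_j$.
Since $\Sigma$ is compact, the upper bound in Theorem~\ref{thm:main} follows
from the next result.

\begin{theorem}\label{thm:local}
Each $\nu\in\Sigma$ has a neighborhood $\Omega$ in $\Sigma$ such that
$\sigma_j\ll N^{\theta_j(\nu)}$ for $j=1,\dots,s$ whenever $\un/N\in\Omega$.
\end{theorem}

\begin{proof}
Around the roots $\zeta$ of $q_\nu$, choose disjoint closed disks $V_\zeta$ of
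the same small radius, with $V_\zeta\cap A=\emptyset$ if $\zeta\notin A$. If
$\Omega$ is small enough, then $q$ has $m_\zeta$ roots in the concentric disk of
half that radius. This remains true when the $\alpha_k$ move in a small fixed
neighborhood, and the constants below are uniform in it. For fixed $\un$, the
numbers $\sigma_j$ are continuous functions of the $\alpha_k$. So we may perturb
the $\alpha_k$ to achieve \eqref{eq:generic}, keeping the original values of
$\zeta$, $m_\zeta$, $\mu_\zeta$ and $\theta:=\theta_j(\nu)$.

\smallskip
\emph{Step 1: choice of the subspace.} Apply Lemma~\ref{lem:select} to each set
$B\cap V_\zeta$ with $\epsilon=\mu_\zeta-m_\zeta$, and let $J$ be the union of
the resulting sets. Then $|J|$ is the number of indices $k$ with
$\theta_k(\nu)>\theta$, so $|J|\le j-1$. We claim that, on $\bD\setminus A$,
\begin{equation}\label{eq:J}
 N\rho\prod_{\beta\in J}|z-\beta|\ll N^\theta Q.
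\end{equation}
Outside the disks $V_\zeta$, this holds because $Q\gg N$. In $V_\zeta$, we have
$Q\asymp N\prod_{\beta\in B\cap V_\zeta}(|z-\beta|+\rho)$, so the lemma bounds
the left side by a constant times
$N^\theta\rho^{-\epsilon}(\rho^\epsilon Q)^{1-\theta}$. If $\epsilon=0$, we
conclude by $Q\gg1$. If $\epsilon=1$, we conclude by $\rho Q=d_A\asymp1$.

For $\gamma\in\bC^s$, put $g(z)=\sum_\ell\gamma_\ell n_\ell/(z-\alpha_\ell)$.
The $\gamma$ for which $g$ vanishes on $J$ form a subspace of codimension at most
$j-1$. Fix such a $\gamma$ with $\|\gamma\|=1$. Let $z\in\bD\setminus A$ and let
$\alpha_i$ be a point of $A$ nearest to $z$. The rational function
$g-\gamma_if'/f$ has denominator $\prod_{\ell\ne i}(z-\alpha_\ell)$, which is
$\gg1$ in absolute value at $z$. Its numerator has coefficients $O(N)$ and
vanishes on $J$. So \eqref{eq:J} gives
\begin{equation}\label{eq:g}
 |g(z)|\ll|f'(z)/f(z)|+N^\theta Q(z)/\rho(z).
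\end{equation}

\smallskip
\emph{Step 2: the contours.} Let $x\in\cC$ and put $y_i=x_ie^{-\alpha_i}$. By
Lemma~\ref{lem:inv},
\[
 \sum_\ell\gamma_\ell c_\ell(x)=y_1\sum_\ell\gamma_\ell c_\ell(\xi)
 +\sum_i(y_i-y_1)\Res_{z=\alpha_i}\frac{e^zg(z)}{f(z)}.
\]
The first term is $O(1)$ by Lemma~\ref{lem:size}. Write the residue at
$\alpha_i$ as an integral over the boundary of the domain of
Lemma~\ref{lem:basins} which contains $\alpha_i$. On $\partial\bD$ we have
$|f|\ge(2R)^N$ and $|g|\ll N$, while $|y_i-y_1|\ll R^N$. So the arcs of
$\partial\bD$ contribute $O(1)$. Up to a constant factor, the crosscut
$\Gamma_\beta$ contributes
\begin{equation}\label{eq:cut}
 (y_i-y_k)\int_{\Gamma_\beta}\frac{e^zg(z)}{f(z)}\,dz,
\end{equation}
where $\alpha_i$ and $\alpha_k$ are the ends of the descending arcs from
$\beta$. Integrating along these two arcs and using Lemma~\ref{lem:arc}, we get
\[
 |y_i-y_k|\ll b(L_{ik})\ll|f(\beta)|\int e^{-|t|}\frac{|z'|}{d_A}\,dt
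 \ll\frac{|f(\beta)|}{Q(\beta)}.
\]
By \eqref{eq:g} and the same lemma, applied to the two ascending arcs, the
integral in \eqref{eq:cut} is at most a constant times
\[
 \frac1{|f(\beta)|}\int e^{-t}\Big(1+N^\theta Q\frac{|z'|}{\rho}\Big)dt
 \ll\frac{N^\theta Q(\beta)}{|f(\beta)|}.
\]
So \eqref{eq:cut} is $O(N^\theta)$, and $\sigma_j\ll N^\theta$.
\end{proof}

All the $\theta_j(\nu)$ vanish when $q_\nu$ has simple roots, as is the case at
the vertices of $\Sigma$. So the $M_{j,v}(\un)$ are bounded as long as $\un/N$
stays outside a neighborhood of the hypersurface on which the discriminant of
$q_\nu$ vanishes.

\section{Optimality at Archimedean places}\label{sec:archopt}

We keep the notation $\cC$, $\sigma_j$ and $y_i$. Fix $\nu\in\Sigma$ and put
$n_k=1+\lfloor T\nu_k\rfloor$ for a large integer $T$. Then $N=T+O(1)$ and
$F=\prod_k(z-\alpha_k)^{\lfloor T\nu_k\rfloor}$. The lower bound in
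Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{theorem}\label{thm:archlow}
For these $\un$, we have $\sigma_j\asymp N^{\theta_j(\nu)}$ for $j=1,\dots,s$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:local}, it suffices to show that
$M_{s,v}\gg N^{\theta_1(\nu)+\dots+\theta_s(\nu)}$. Let $A^+$ be the set of
$\alpha_k$ with $\nu_k>0$, and let $Z$ be the set of roots of $q_\nu$. Then
$Z\cap A=A\setminus A^+$. Put $\varphi=\sum_k\nu_k\log(z-\alpha_k)$ and
$\psi=\operatorname{Re}\varphi$. All zeros of $\varphi'$ lie in $Z$, and its
order at $\zeta\in Z$ is $\mu_\zeta-1$. We have
$\sum_\zeta(\mu_\zeta-1)=|A^+|-1$.

\smallskip
\emph{Step 1: a tree.} Near $\zeta\in Z$, choose a local coordinate $\tau$ with
$\varphi=\varphi(\zeta)-\tau^{\mu_\zeta}$. By the minimum principle, every
component of a set $\{\psi<t\}$ meets $A^+$. For each root of unity $\omega$ with
$\omega^{\mu_\zeta}=1$, choose a path $\gamma_{\zeta,\omega}$ which leaves
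$\zeta$ along the ray $\tau\in\omega\bR_+$, then stays in
$\{\psi<\psi(\zeta)\}$, and ends in $A^+$. These paths are the edges of an
abstract graph on $A^+\cup Z$, with $|A^+|+|Z|-1$ edges. We show that it is
connected, and hence a tree.

Otherwise, let $t$ be the least level at which a component of $\{\psi\le t\}$
contains points of $A^+$ from two components of the graph. For each of the
finitely many components of $\{\psi<t\}$, the points of $A^+$ that it contains
lie in a single component of the graph. The closures of these sets cover
$\{\psi\le t\}$. So two of them, attached to different components of the graph,
have a common boundary point. This is a critical point of $\psi$, hence a point
of $Z$, and it has an edge ending in each of the two sets. This is a
contradiction.

\smallskip
\emph{Step 2: the integrals.} Put $\varepsilon_\zeta=|F(\zeta)|T^{-1/\mu_\zeta}$.
We have $|F(\zeta)|\asymp e^{T\psi(\zeta)}$, and near $\zeta$
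\[
 F(z)=F(\zeta)\exp(-T\tau^{\mu_\zeta})(1+O(\tau))
\]
uniformly in $T$. On the rest of $\gamma_{\zeta,\omega}$, the quotient
$F/F(\zeta)$ is exponentially small. So, for a fixed polynomial $h$ of order $k$
at $\zeta$, Laplace's method gives
\begin{equation}\label{eq:Laplace}
 \int_{\gamma_{\zeta,\omega}}Fhe^{-z}dz
 =F(\zeta)\,T^{-(k+1)/\mu_\zeta}\big(C_{\zeta,h}\,\omega^{k+1}+o(1)\big),
\end{equation}
where $C_{\zeta,h}\ne0$ is independent of $\omega$ and $T$.

Let $i\ne j$. Among the vertices of $Z$ on the chain of the tree from $\alpha_i$
to $\alpha_j$, choose $\zeta$ with $\psi(\zeta)$ maximal and, subject to this,
with $\mu_\zeta$ maximal. Then $\varepsilon_{\zeta'}\ll\varepsilon_\zeta$ for all
$\zeta'\in Z$ on the chain. Let $h=\prod_{\zeta'\in Z\setminus\{\zeta\}}(z-\zeta')$,
and compute $L_{ij}[Fh]$ along the chain. The edges at a vertex
$\zeta'\ne\zeta$ of $Z$ contribute $o(\varepsilon_{\zeta'})$. At $\zeta$ there is
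either one edge, or two edges with distinct $\omega$ and opposite orientations.
By \eqref{eq:Laplace}, their total contribution has absolute value
$\asymp\varepsilon_\zeta$. By \eqref{eq:span}, we conclude that
\begin{equation}\label{eq:bij}
 b(L_{ij})\gg\varepsilon_{\zeta'}\quad\text{for every $\zeta'\in Z$ on the chain.}
\end{equation}

\smallskip
\emph{Step 3: a box inside $\cC$.} Let $A_\zeta$ consist of the neighbors of
$\zeta$ in the tree, together with $\zeta$ itself if $\zeta\in A$. It has
$m_\zeta+1$ elements, and we fix one of them, $\alpha_{i(\zeta)}$. The $s$ linear
forms
\begin{equation}\label{eq:forms}
 \frac{y_1}{(N-1)!},\qquad
 \frac{y_i-y_{i(\zeta)}}{\varepsilon_\zeta}\quad
 (\zeta\in Z,\ \alpha_i\in A_\zeta,\ i\ne i(\zeta))
\end{equation}
are linearly independent, because the tree is connected. Let $\cP$ be the box on
which they all have absolute value at most $1$. Adding differences along chains
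and using \eqref{eq:bij}, Lemma~\ref{lem:size} and $\varepsilon_\zeta\ll C^N$,
we find that $\cP\subseteq C\cC$.

Let $h$ run through the basis of the polynomials of degree less than $s$ formed
by $q_\nu$ and the $q_\nu/(z-\zeta)^k$ with $\zeta\in Z$ and $1\le k\le m_\zeta$.
Let $\Delta'$ be the determinant of the values of the forms \eqref{eq:forms} at
the points $a(Fh)$. By \eqref{eq:span} and $\cP\subseteq C\cC$, we have
$M_{s,v}\gg1/|\Delta'|$.

The values of the first form are $O(1)$, by Lemma~\ref{lem:size}. By
\eqref{eq:Laplace}, a form attached to $\zeta$ takes a value
$O(N^{-k/\mu_\zeta})$ if $h$ has order $k$ at $\zeta$. Each of the orders
$0,\dots,m_\zeta-1$ occurs for exactly one element of the basis, and all other
elements have order $m_\zeta$. So, in each term of the expansion of $\Delta'$,
the $m_\zeta$ forms attached to $\zeta$ contribute
$O(\prod_{k<m_\zeta}N^{-k/\mu_\zeta})$. Thus
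$|\Delta'|\ll N^{-\theta_1(\nu)-\dots-\theta_s(\nu)}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The last step also shows the
following. If $0\le\theta\le1$ and if $h$ is a fixed polynomial of degree at most
$s-2$, of order at least $\theta\mu_\zeta$ at each $\zeta\in Z$, then for these
$\un$
\begin{equation}\label{eq:short}
 a(Fh)\in CN^{-\theta}\cC.
\end{equation}
Indeed the first form in \eqref{eq:forms} is $O(1/N)$ at this point, and the
others are $O(N^{-\theta})$.

\section{Special cases}\label{sec:special}

As above, we write $\varphi'=\sum_k\nu_k/(z-\alpha_k)$.

\begin{proof}[Proof of Proposition~\ref{prop:values}]
(i) Let $0\le\theta<1$. Since $\mu_\zeta\ge m_\zeta$, fewer than
$(1-\theta)m_\zeta$ of the numbers attached to $\zeta$ exceed $\theta$. So fewer
than $(1-\theta)(s-1)$ of the $\theta_i(\nu)$ exceed $\theta$. We conclude by
taking $\theta=1-k/(s-1)$. In the example, giving equal weights to the non-zero
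points of $A$ and weight $0$ to the origin yields $q_\nu=z^{s-1}$.

(ii) The definition of $\theta_k(\nu)$ is invariant under affine maps of $\bC$,
so we may assume that $\alpha_1<\dots<\alpha_s$ are real. The zeros of $\varphi'$
are then simple. So a multiple root of $q_\nu$ is a double root in $A$, and it
contributes $0$ and $1/2$. There are at most $l=\lfloor(s-1)/2\rfloor$ of them.
This bound is attained for
\[
 \varphi'=\prod_{k=1}^l(z-\alpha_{2k})\Big/\prod_{k=0}^l(z-\alpha_{2k+1}),
\]
whose residues are positive with sum $1$.

(iii) By (ii), we may assume that $\alpha_1,\alpha_2,\alpha_3$ are not collinear.
Let $\zeta$ be the incenter of their triangle. It lies on the three bisectors,
so the residues of $(z-\zeta)^2/\prod_{k\le3}(z-\alpha_k)$ are positive, and
their sum is $1$. For the corresponding $\nu$ we have $\mu_\zeta=3$ and
$m_\zeta\ge2$, so $\theta_1(\nu)\ge1/3$.
\end{proof}

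We now give the example announced after Corollary~\ref{cor:main}. Let $K$
contain the $(s-1)$-th roots of unity $\omega$, and let $A$ consist of $0$ and of
the numbers $\omega/(s-1)$. At each ultrametric place, the distances between
distinct points of $A$ are at least $1$, so $\kappa_{j,v}=0$. With equal weights
on the non-zero points, we have $q_\nu=z^{s-1}$ at all Archimedean places. Apply
\eqref{eq:short} to $h=z^{s-2},\dots,z,1$. By \eqref{eq:span}, a fixed integer
multiple of each point $a(Fh)$ lies in all ultrametric components of $\cC_\un$.
So $\lambda_j(\cC_\un)\ll N^{-1+j/(s-1)}$ for $1\le j<s$. Hence, for these $\un$,
we have $\lambda_1\cdots\lambda_j\asymp N^{-\kappa_j}$ for $j=1,\dots,s$.

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
Take $K=\bQ$. At a prime $p$, the only admissible forms are the $x_i$, and
$s_p=s$. Lemma~\ref{lem:forms} gives $b(x_i)\ll|t_i|_p$, while
$\prod_ib(x_i)\ge|\Delta_\un|_p=\prod_i|t_i|_p$. So $b(x_i)\asymp|t_i|_p$, with
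equality if $p\notin E$. Hence the rational points of $\prod_p\cC_{\un,p}$ form a
lattice between $m\Lambda_\un$ and $m^{-1}\Lambda_\un$, for a fixed
$m\in\bN_+$. By Lemma~\ref{lem:size}, the bodies $\cK_\un$ and
$\cC_{\un,\infty}$ agree up to bounded factors. The first assertion now follows
from Corollary~\ref{cor:main} and Proposition~\ref{prop:values}(ii).

For the second one, assume that $\alpha_1<\alpha_2<\alpha_3$, and choose $\nu$
with $\varphi'=(z-\alpha_2)/((z-\alpha_1)(z-\alpha_3))$. Then
$q_\nu=(z-\alpha_2)h$ with $h=(z-\alpha_2)\prod_{k>3}(z-\alpha_k)$. So
\eqref{eq:short} applies with $\theta=1/2$, and a fixed multiple of the non-zero
point $a(Fh)$ lies in $\Lambda_\un$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:e3}]
Take $K=\bQ$, $(\alpha_1,\alpha_2)=(0,3)$ and $\un=(n,n)$. Let $X=(x,y)$ be a
non-zero point of $\Lambda_n\cap\lambda\cK_n$. We estimate its coordinates at
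each place.

At the real place, $b(x_i)\asymp(2n-1)!$ and
\[
 b(L_{12})\gg|\Delta_\un|/(2n-1)!\asymp n^{-1/2}(3/2)^{2n}.
\]
Since $\kappa_{1,\infty}=0$, we get $|c_\ell(X)|\ll\lambda/((n-1)!\,3^{n/2})$.

For $p\ne3$, we have $|c_\ell(X)|_p\le|(n-1)!|_p^{-1}$. The product of these
bounds is $(n-1)!\,w\,3^{-(n-1)/2}$, where $w=w(n-1)$ is taken at the prime $3$.

At the prime $3$, we have $X\in\cB(3^n)$, so $|c_\ell(X)|_3\le3^n$. On the other
hand, Cramer's rule in the coordinates $L_1,L_2$, together with
Lemmas~\ref{lem:forms} and~\ref{lem:box}(iii), gives
$|c_\ell(X)|_3\ll3^nn/w^2$. Taking the geometric mean, we obtain
$|c_\ell(X)|_3\ll3^nn^{1/2}/w$.

The product formula for a non-zero coordinate now gives $1\ll\lambda n^{1/2}$.
Thus $\lambda_1(\cK_n,\Lambda_n)\gg n^{-1/2}$. The area of $\cK_n$ is
$\asymp3^n$, and $3^n$ is the covolume of $\Lambda_n$. By Minkowski's theorem,
the product of the two minima is $\asymp1$, so
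$\lambda_2(\cK_n,\Lambda_n)\ll n^{1/2}$.
\end{proof}

\end{document}
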